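\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}

\title{On function field Mordell-Lang: the semiabelian case and the connectedness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benoist, Bouscaren and Pillay used stable group theory to show that function field Mordell-Lang for abelian varieties of trace zero implies it for all semiabelian varieties. We give a short algebraic proof of their theorem, in which the hypothesis on abelian varieties turns out to be unnecessary. In characteristic $p$, Grothendieck's connectedness theorem and a count of dimensions take the place of both the socle theorem and the abelian case.
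\end{abstract}

\noindent 2020 Mathematics Subject Classification 11G10, 14G05 (primary), 14K12, 03C98 (secondary).

\section{Introduction}

Function field Mordell-Lang, a theorem of Hrushovski \cite{Hrushovski}, concerns a subvariety $X$ of a semiabelian variety $G$. It says that if $X$ has finite stabilizer and meets a subgroup of finite rank in a dense set, then $X$ comes from the constant field. The main theorem of Benoist, Bouscaren and Pillay \cite[Section 4.3]{BBP3} is that the case of abelian varieties of trace zero implies the general case, in every characteristic and over every ground field. Their proof uses the socle theorem for type-definable groups of finite $U$-rank, and they ask for a direct algebraic proof.

In characteristic $0$, Pillay \cite{Pillay} gave a short proof of Mordell-Lang itself, building on Buium \cite{Buium}. In characteristic $p$, the elementary arguments of Abramovich and Voloch \cite{AV} and of Pillay and M.~Ziegler \cite{PZ} need extra hypotheses, such as $G$ isotrivial or ordinary. Hrushovski's proof uses the socle theorem and the dichotomy for Zariski geometries. R\"ossler \cite{Rossler} and Corpet \cite{Corpet} reduce to Manin-Mumford, as does \cite{BBP2} for abelian varieties over $\mathbb{F}_p(t)^{sep}$, while P.~Ziegler \cite{Ziegler} uses slope filtrations of $p$-divisible groups. These later proofs rest on Pink and R\"ossler's classification of subvarieties invariant under an isogeny \cite{PR}.

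This paper contains the following.

(i) We prove the theorem of \cite{BBP3} by proving its conclusion outright. In characteristic $p$ the proof needs no stability theory, Zariski geometries, jet schemes, $p$-divisible groups or Manin-Mumford. The only tool from logic is one ultrapower.

(ii) The new steps concern subvarieties with a dense set of infinitely $p$-divisible points, which we call horizontal. A minimal one is a coset or a curve (Proposition \ref{curves}). When $X$ generates $G$, it follows that horizontal curves generate $G$ (Proposition \ref{generate}). Sums of these curves give divisors, and the equations of these divisors descend $G$ to the constants, up to isogeny.

Section 2 contains two lemmas on descent. Section 3 studies horizontal subvarieties in characteristic $p$. Section 4 states and proves Mordell-Lang and deduces the theorem of \cite{BBP3}. The background required is basic algebraic geometry and algebraic groups, with some differential algebra in characteristic $0$.

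Several ideas are borrowed. Obtaining fields of definition from $p^n$-divisible points is the method of \cite{AV}. Working with the group $G^\sharp$ over a saturated separably closed field is due to Hrushovski, and Lemma \ref{closure} is a geometric counterpart of his dimension theory there. The idea that ramification in codimension one forces a minimal set to have dimension one comes from Castle's work on the restricted trichotomy \cite{Castle}; see also \cite{CHY}, and \cite{CH} for an earlier use of ramification in a dichotomy theorem. We apply it to the map which adds points of a subvariety. The characteristic $0$ argument in Section \ref{char0} is that of Buium and Pillay. It is written out to make the proof complete, and no novelty is claimed for it.

\section{Descent to the constants}

\subsection{Preliminaries}

Varieties over an algebraically closed field are identified with their sets of points, and closed sets carry the reduced structure. A {\em subvariety} is closed and irreducible, and a {\em curve} is a subvariety of dimension one. A closed set with a dense set of points over a subfield is defined over that subfield. The converse holds if the subfield is separably closed.

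Let $Z$ be a subvariety of a commutative algebraic group $G$. We write $\Stab(Z)=\{g: g+Z=Z\}$. If $0\in Z$, the closures of $Z,\ Z+Z,\ldots$ increase until they reach a connected closed subgroup $\langle Z\rangle$. We say that a subvariety $X$ {\em generates} $G$ if $\langle X-x\rangle=G$ for $x\in X$, that is, if the sum map $X^m\to G$ is dominant for large $m$.

We use three classical facts.

\begin{fact}\label{rigid}
Every closed subgroup of a semiabelian variety $G$ is the closure of its torsion. It is therefore defined over any algebraically closed field of definition of $G$. In particular $G$ has only countably many closed subgroups.
\end{fact}

\begin{fact}[Grothendieck's connectedness theorem]\label{conn}
Let $v$ be a smooth point of a variety of dimension $n$. Let $R_1,R_2$ be closed subsets through $v$, neither containing the other near $v$. If $R_1\cup R_2$ is, near $v$, the zero set of $r$ functions, then $\dim_v(R_1\cap R_2)\geq n-r-1$.
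\end{fact}

This is \cite[Exp.~XIII, Th\'eor\`eme 2.1]{SGA2}, applied to the completed local ring at $v$; see also \cite[Section 19.2]{BS}.

\begin{fact}[Weil \cite{Weil}]\label{weil}
Let $V$ be an irreducible variety over an algebraically closed field, and $\mu:V\times V\dashrightarrow V$ a commutative and associative rational map such that $(v,w)\mapsto(\mu(v,w),w)$ is birational. Then $(V,\mu)$ is birationally isomorphic to an algebraic group.
\end{fact}

\subsection{Special pairs}

Let $k\subset K$ be algebraically closed fields. A subscript $K$ denotes base change from $k$ to $K$.

\begin{definition}
Let $X$ be a subvariety of a semiabelian variety $G$ over $K$. The pair $(G,X)$ is {\em $k$-special} if there are a semiabelian variety $G_0$ and a subvariety $X_0\subset G_0$, both over $k$, and an isogeny $\psi:G_{0,K}\to G$ taking $X_{0,K}$ onto a translate of $X$.
\end{definition}

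\begin{lemma}\label{special}
(i) If $G_0$ is semiabelian over $k$ and $\phi:G\to G_{0,K}$ is an isogeny with $\phi(X)$ defined over $k$, then $(G,X)$ is $k$-special.\\
(ii) If $(G,X)$ is $k$-special, then $\psi$ can be chosen bijective.\\
(iii) Let $\Omega\supset K$ and $k\subset k'\subset\Omega$ be algebraically closed fields, with $K$ and $k'$ algebraically independent over $k$. If $(G,X)$ is $k'$-special over $\Omega$, then it is $k$-special over $K$.
\end{lemma}

\begin{proof}
(i) Choose an isogeny $\psi$ with $\phi\psi=[n]$, $n\geq 1$. A component of $\psi^{-1}X$ maps onto $X$. It is also a component of $[n]^{-1}\phi(X)$, so it is defined over $k$.

(ii) The points of $\ker\psi$ form a finite subgroup of $G_0(k)$. Divide by it.

(iii) Spread out $G_0$ and $X_0$ over a finitely generated $k$-algebra $B\subset k'$. As $k$ is algebraically closed, $K\otimes_kB$ embeds in $\Omega$. Spread out $\psi$ and the translation over a finitely generated $K$-algebra $B'$ with $K\otimes_kB\subset B'\subset\Omega$. After localizing $B'$, each $K$-point of $\Spec B'$ gives an isogeny taking the corresponding fibre of $X_0$ onto a translate of $X$. The map $\Spec B'\to(\Spec B)_K$ is dominant, so one of these points lies above a $k$-point of $\Spec B$.
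\end{proof}

\begin{lemma}\label{descent}
Let $H$ be a connected commutative algebraic group over $K$, and $\Lambda$ a dense subgroup. Let $F$ be the field of those $f\in K(H)$ which, on some dense open set, take values in $k$ at all points of $\Lambda$. Suppose that $K(H)$ is finite over $KF$. Then there are an algebraic group $H_0$ over $k$ and an isogeny $\phi:H\to H_{0,K}$, of degree $[K(H):KF]$, with $\phi(\Lambda)\subset H_0(k)$.
\end{lemma}

\begin{proof}
Evaluating linear relations on $\Lambda$ shows that $F$ and $K$ are linearly disjoint over $k$. Hence $F$ is finitely generated over $k$, say $F=k(V)$. We get a dominant rational map $\phi:H\dashrightarrow V_K$, which sends the points of $\Lambda$ in some dense open set into $V(k)$.

Let $e_1=1,e_2,\ldots,e_r$ be a basis of $K(H)$ over $K(V)$. The products $e_i(x)e_j(y)$ form a basis of $K(H\times H)$ over $K(V\times V)$. For $f\in F$ and either sign, write
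\[
f(x\pm y)=\sum_{i,j}e_i(x)e_j(y)f_{ij}(\phi x,\phi y).
\]
For fixed $y\in\Lambda$ the left side belongs to $F$. As $\Lambda$ is dense, $f_{ij}=0$ for $i>1$. Likewise $f_{ij}=0$ for $j>1$. The remaining function $f_{11}$ takes values in $k$ on a dense set of $k$-points, so it is defined over $k$.

Thus addition and subtraction descend to rational maps $V\times V\dashrightarrow V$ over $k$. By Fact \ref{weil} we may take $V$ to be an algebraic group $H_0$. Then $\phi$ is generically additive, hence a homomorphism. Each element of $\Lambda$ is a difference of two elements of $\Lambda$ in any given dense open set, so $\phi(\Lambda)\subset H_0(k)$.
\end{proof}

\section{Horizontal subvarieties in characteristic $p$}\label{horizontal}

In this section $U$ is a separably closed field of characteristic $p>0$. We assume that it is $\aleph_1$-saturated: countably many definable sets with the finite intersection property have a common point. The letter $q$ ranges over the powers of $p$. We write $U^q$ for the subfield of $q$-th powers, and put $k'=\bigcap_qU^q$. This field is perfect and separably closed, hence algebraically closed.

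Let $G$ be a semiabelian variety over $U$. All closed sets are taken over an algebraic closure $\Omega$ of $U$. Put
\[
G^\sharp=\bigcap_q\, qG(U),\qquad Z^\sharp=Z\cap(G^\sharp)^m\quad\text{for }Z\subset G^m.
\]
Since $[p]$ has zero differential and $\Omega$ is perfect,
\begin{equation}\label{power}
f\circ[q]\ \text{is a $q$-th power, for every }f\in\Omega(G^m).
\end{equation}
By normality, the $q$-th root is regular wherever $f\circ[q]$ is.

\subsection{Closure properties}

\begin{definition}
A closed set $Z\subset G^m$ is {\em horizontal} if $[q]^{-1}Z$ is defined over $U$ for every $q$, or equivalently if its $U$-points are dense for every $q$.
\end{definition}

\begin{lemma}\label{closure}
(i) Components of horizontal sets are horizontal, and so are translates of horizontal sets by points of $(G^\sharp)^m$.\\
(ii) Intersections of horizontal sets are horizontal.\\
(iii) If $Z$ is a horizontal subvariety, then $Z^\sharp$ is not contained in a countable union of proper closed subsets of $Z$. In particular it is dense.
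\end{lemma}

\begin{proof}
(i) As $[q]$ is finite and flat, the preimage of a component of $Z$ is a union of components of $[q]^{-1}Z$. For translates, use $[q]^{-1}(Z+qa)=[q]^{-1}Z+a$.

(ii) By Noetherianity it is enough to treat $Z=Z_1\cap Z_2$. Preimages of horizontal sets under $[q]$ are horizontal, so we need only show that $Z$ itself is defined over $U$. Let $I,I_1,I_2$ be the ideal sheaves of $Z,Z_1,Z_2$, and choose $q$ with $I^q\subset I_1+I_2$. Let $Z'$ be the scheme-theoretic intersection of the reduced schemes $[q]^{-1}Z_1$ and $[q]^{-1}Z_2$. It is defined over $U$.

For a local section $f$ of $I$, write $f^q=f_1+f_2$ with $f_i\in I_i$. By (\ref{power}), $f_i\circ[q]=h_i^q$, where $h_i$ vanishes on $[q]^{-1}Z_i$. Then $f\circ[q]=h_1+h_2$ is zero on the scheme $Z'$. So the scheme-theoretic image of $Z'$ under $[q]$ is the reduced scheme $Z$. Such images commute with field extension, so $Z$ is defined over $U$.

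(iii) The sets $Z\cap qG(U)^m$ are definable, decreasing, and dense in $Z$. The $U$-points of any closed set are definable too, since $\Omega/U$ is purely inseparable. Apply saturation.
\end{proof}

\noindent{\em For the rest of the section we assume that $G$ is generated by a horizontal subvariety $X$ with finite stabilizer.}

\begin{corollary}\label{criterion}
A closed set $Z\subset G^m$ is horizontal if and only if $Z^\sharp$ is dense in $Z$. Hence products of horizontal sets are horizontal, as are the closures of their images under maps $G^m\to G^n$ given by integer matrices.
\end{corollary}

\begin{proof}
The finite set $\Stab(X)=\bigcap_{x\in X^\sharp}(X-x)$ is horizontal, hence so is its component $\{0\}$. Thus all points of $\ker[q]$ are $U$-rational, and so are all points of $[q]^{-1}(Z^\sharp)$. If $Z^\sharp$ is dense in $Z$, these points are dense in $[q]^{-1}Z$, because $[q]$ is open. The converse follows from Lemma \ref{closure}.
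\end{proof}

We use these closure properties freely from now on. They cover closures of sums and differences of horizontal sets.

\subsection{Horizontal curves}

For a subvariety $Y\subset G$, let $E(Y)$ be the union of the sets $\{y:y+S\subset Y\}$, where $S$ ranges over the nonzero connected closed subgroups of $G$. If $\Stab(Y)$ is finite, then by Fact \ref{rigid} this is a countable union of proper closed subsets of $Y$. Any subvariety of $Y$ through a point outside $E(Y)$ has finite stabilizer.

\begin{proposition}\label{curves}
Let $Y\subset G$ be a horizontal subvariety of positive dimension with finite stabilizer, and $E$ a countable union of proper closed subsets of $Y$. Then $Y$ contains a horizontal curve which is not contained in $E$.
\end{proposition}

\begin{proof}
We may suppose $E\supset E(Y)$. Among the horizontal subvarieties of $Y$ of positive dimension not contained in $E$, choose $Z$ of least dimension $d$. Pick a smooth point of $Z$ in $Z^\sharp\setminus E$, and translate everything so that this point is $0$. By minimality:
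\begin{quote}
$(*)$ If a proper horizontal closed subset of $Z$ contains $0$, then $0$ is an isolated point of it.
\end{quote}
Let $Z_j$ be the closure of the sum of $j$ copies of $Z$, let $S=\langle Z\rangle$, and let $m$ be least with $Z_m=S$. Since $0\notin E(Y)$, we have $m\geq2$.

\smallskip\noindent
{\em Claim 1.} $\dim S=md$.

\noindent{\em Proof of Claim 1.}
Let $1\leq j<m$. If $Z_j-Z\subset Z_j$, then $Z_j$ would contain $S$. So there is $w\in Z_j^\sharp$ with $w-Z\not\subset Z_j$. The fibre over $w$ of the sum map $Z_j\times Z\to Z_{j+1}$ is a copy of $Z\cap(w-Z_j)$, which has $0$ as an isolated point by $(*)$. By the theorem on dimensions of fibres, $\dim Z_{j+1}=\dim Z_j+d$.

\smallskip\noindent
{\em Claim 2.} $Z^m$ contains a horizontal prime divisor $D$ through $0$.

\noindent{\em Proof of Claim 2.}
Consider
\[
R=\{(u,v)\in Z^m\times Z^m:\ u_1+\cdots+u_m=v_1+\cdots+v_m\}.
\]
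It is horizontal, being the intersection of $Z^{2m}$ with a copy of $G^{2m-1}$ embedded by an integer matrix. The origin is a smooth point of $Z^{2m}$, which has dimension $2md$. Near the origin $R$ is the zero set of $md$ functions, namely local parameters of $S$ at $0$ evaluated at $\sum u_i-\sum v_i$.

By Claim 1 the sum map $Z^m\to S$ is generically finite, so the diagonal $\Delta\cong Z^m$ is a component of $R$. Let $R'$ be the union of the other components. The graph of the map exchanging $u_1$ and $u_2$ is irreducible and lies in $R$ but not in $\Delta$. Hence it lies in $R'$, and $0\in R'$. Fact \ref{conn} now gives
\[
\dim_0(\Delta\cap R')\geq 2md-md-1=md-1.
\]
As $\Delta\not\subset R'$, a component of $\Delta\cap R'$ is the required divisor.

\smallskip
Let $j$ be least such that $Z^j\times\{0\}^{m-j}\not\subset D$, so $1\leq j\leq m$. Choose a smooth point $u\in(Z^{j-1})^\sharp$ for which
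\[
Z'=\{z\in Z:(u,z,0,\ldots,0)\in D\}
\]
is different from $Z$. The set $Z'$ is horizontal, and contains $0$ by the choice of $j$. Near the smooth point $(u,0,\ldots,0)$ the divisor $D$ is given by one equation, so $\dim_0Z'=d-1$. By $(*)$, $d=1$.
\end{proof}

The next proposition does the work of the socle theorem.

\begin{proposition}\label{generate}
No proper closed subgroup of $G$ contains all the horizontal curves through $0$.
\end{proposition}

\begin{proof}
Suppose that $N$ is such a subgroup. Then every horizontal curve lies in a coset of $N$, whereas $X$ does not. Among the horizontal subvarieties with finite stabilizer which lie in no coset of $N$, choose $Y$ of least dimension. We will cut $Y$ down by a divisor.

For each subgroup $S$ of the form $\langle C_S\rangle$, with $C_S$ a horizontal curve through $0$, fix one such $C_S$ and put $Y_S=\overline{Y+S}$. Note that $Y_S\neq Y$. Repeatedly adding $C_S$ and taking closures leads from $Y$ to $Y_S$, and each step raises the dimension by at most one. So $Y_S$ has a horizontal prime divisor $W_S$ containing $Y$. The set
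\[
E_S=\{y\in Y_S:\ y+S\subset W_S\ \text{ or $y$ is singular on }Y_S\}
\]
is a proper closed subset of $Y_S$ and is stable under $S$, so it does not contain $Y$. Let $E$ be the union of $E(Y)$ and the countably many sets $Y\cap E_S$.

By Proposition \ref{curves} there is a horizontal curve $C\subset Y$ not contained in $E$. Let $P$ be the intersection of $Y$ with the coset of $N$ containing $C$, so that $P\neq Y$. Choose $y\in C^\sharp\setminus E$ outside those components of $P$ which do not contain $C$, and put $S=\langle C-y\rangle$.

The horizontal set $T=W_S\cap(y+S)$ contains $y$ and is not all of $y+S$. It is therefore not stable under adding $C-y$, and there is $w\in T^\sharp$ with $w+C-y\not\subset W_S$. Then
\[
W=W_S+(y-w)
\]
is a horizontal prime divisor of $Y_S$ which contains $y$ but not $C$.

Let $Y'$ be a component of $Y\cap W$ through $y$. Since $Y_S$ is smooth at $y$, we have $\dim Y'=\dim Y-1$. Also $Y'$ is horizontal, and has finite stabilizer because $y\notin E(Y)$. By minimality $Y'\subset y+N$, so $Y'$ is a component of $P$. The choice of $y$ now gives $C\subset Y'\subset W$, a contradiction.
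\end{proof}

\subsection{Horizontal divisors}

\begin{lemma}\label{divisors}
The horizontal prime divisors of $G$ through $0$ have finite intersection.
\end{lemma}

\begin{proof}
For any horizontal prime divisor $D$ we have $\Stab(D)=\bigcap_{z\in D^\sharp}(D-z)$. So it suffices to show that no nonzero connected closed subgroup $S$ stabilizes all such $D$.

By Proposition \ref{generate}, the dimension of any proper subvariety of $G$ can be raised by exactly one by adding a horizontal curve through $0$ and taking the closure. Starting from $S$, we find such curves $C_1,\ldots,C_j$ with $S+C_1+\cdots+C_j$ dense in $G$ and $j=\dim G-\dim S<\dim G$. Starting instead from $\overline{C_1+\cdots+C_j}$, we reach a horizontal prime divisor $D$ containing it. Then $S+D$ is dense, so $S$ does not stabilize $D$.
\end{proof}

\begin{lemma}\label{functions}
Every horizontal prime divisor $D$ of $G$ through $0$ has a local equation $f\in\Omega(G)$ at $0$ whose values on $G^\sharp$, where defined, lie in $k'$.
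\end{lemma}

\begin{proof}
Over $U$, write $G$ as an extension of an abelian variety $A$ by $\Gm^r$. Then $G$ is open in a vector bundle over $A$, so $\Pic(A)\to\Pic(G)$ is onto, also over $\Omega$, and the theorem of the square holds on $G$. Thus for $a,b\in G^\sharp$ there is $f\in\Omega(G)$ with
\[
\dv f=[D]+[D+a+b]-[D+a]-[D+b].
\]
As $G^\sharp$ is dense, we can choose $a,b$ so that the last three divisors miss $0$. Scale $f$ so that it takes the value $1$ at some point of $G^\sharp$.

Fix $q$ and write $f\circ[q]=h^q$, by (\ref{power}). Let $\overline G$ be the usual compactification of $G$ as a $(\mathbb P^1)^r$-bundle over $A$. It is smooth and projective over $U$, and its boundary components are defined over $U$. Since the four divisors above are horizontal, every component of the divisor of $h$ on $\overline G$ is defined over $U$. The line
\[
\Omega h=H^0(\overline G_\Omega,\mathcal O(-\dv h))
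\]
is then spanned by a $U$-rational function. So $h=ch_0$ with $c\in\Omega^*$ and $h_0\in U(G)$, and the values of $f$ on $qG(U)$ lie in $c^qU^q$. One of these values is $1$, so they all lie in $U^q$. This holds for every $q$.
\end{proof}

\begin{theorem}\label{horizontalspecial}
If $G$ is generated by a horizontal subvariety $X$ with finite stabilizer, then $(G,X)$ is $k'$-special over $\Omega$.
\end{theorem}

\begin{proof}
By Lemmas \ref{divisors} and \ref{functions} there are functions $f_1,\ldots,f_n$, regular at $0$ and $k'$-valued on $G^\sharp$, which have $0$ as an isolated common zero. Hence $\Omega(G)$ is finite over $\Omega(f_1,\ldots,f_n)$. Lemma \ref{descent} gives an isogeny $\phi:G\to G_{0,\Omega}$, with $G_0$ over $k'$ (necessarily semiabelian) and $\phi(G^\sharp)\subset G_0(k')$. As $X^\sharp$ is dense in $X$, the variety $\phi(X)$ is defined over $k'$. Apply Lemma \ref{special}(i).
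\end{proof}

\section{Mordell-Lang}

The {\em hull} of a subgroup $\Gamma_0$ of $G(K)$ is the group of all $g$ such that $ng\in\Gamma_0$ for some integer $n$ invertible in $K$. As in \cite{BBP3}, a subgroup has {\em finite rank} if it lies in the hull of a finitely generated subgroup.

\begin{theorem}[Function field Mordell-Lang]\label{ML}
Let $k\subset K$ be algebraically closed fields of any characteristic. Let $X$ be a subvariety with finite stabilizer of a semiabelian variety $G$ over $K$. Assume that $X\cap\Gamma$ is dense in $X$ for some subgroup $\Gamma\subset G(K)$ of finite rank. Then there are a semiabelian variety $G_0$ and a subvariety $X_0\subset G_0$, both over $k$, and a bijective homomorphism from $G_{0,K}$ onto a semiabelian subvariety of $G$ which takes $X_{0,K}$ onto a translate of $X$.
\end{theorem}

\subsection{First reductions}

We may suppose that $\dim X>0$ and that $\Gamma$ is the hull of a finitely generated group $\Gamma_0$. Translate $X$ by a point of $\Gamma$ so that $0\in X$, replace $G$ by $\langle X\rangle$, and intersect $\Gamma$ and $\Gamma_0$ with this subgroup. Then $X$ generates $G$, and by Lemma \ref{special}(ii) it suffices to show that $(G,X)$ is $k$-special.

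Since $G$, $X$ and the points of $\Gamma_0$ are defined over a finitely generated extension of $k$, we may also suppose that $K$ has finite transcendence degree over $k$.

\subsection{Characteristic $p$}

We will make a translate of $X$ horizontal.

\begin{lemma}\label{components}
The number of components of $[q]^{-1}X$ is bounded independently of $q$.
\end{lemma}

\begin{proof}
Fix $m$ such that the sum map $X^m\to G$ is dominant. The group $M$ of points of $\ker[q]$ permutes the components of $[q]^{-1}X$ transitively. Let $X'$ be one of them and $M'$ its stabilizer in $M$, so that there are $r=[M:M']$ components.

The isogeny $G'=G/M'\to G$ induced by $[q]$ has $r$ points in each fibre. The preimage of $X$ in $G'$ has $r$ components, each mapping onto $X$. So $X''=X'/M'\to X$ is generically injective, and $K(X''^m)$ is purely inseparable over $K(X^m)$. The sum maps embed $K(G)$ in $K(X^m)$ and, compatibly, $K(G')$ in $K(X''^m)$. The separable closure of $K(G)$ in $K(G')$, which has degree $r$, therefore lies in $K(X^m)$. But the algebraic closure of $K(G)$ in $K(X^m)$ is a fixed finite extension of $K(G)$.
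\end{proof}

\begin{proof}[Proof of Theorem \ref{ML} in characteristic $p$]
Choose $q_0$ for which $[q_0]^{-1}X$ has the most components. Replace $X$ by one of them, and $\Gamma,\Gamma_0$ by their preimages under $[q_0]$. The hypotheses are preserved, and if the new pair is $k$-special then so is the old one. Now $[q]^{-1}X$ is irreducible for all $q$.

Choose a finitely generated extension of $k$, with algebraic closure $K$, over which $G$, $X$ and the points of $\Gamma_0$ are defined. Let $K_s$ be its separable closure. Multiplication by an integer prime to $p$ is \'etale, so $\Gamma\subset G(K_s)$. Also $\Gamma=\Gamma_0+q\Gamma$, so $\Gamma/q\Gamma$ is finite.

On the countable set $J=X\cap\Gamma$, take an ultrafilter containing $J\cap O$ for every nonempty open $O\subset X$. All its members are dense in $X$, and in particular it is nonprincipal. The corresponding ultrapower $U$ of $K_s$ is separably closed and $\aleph_1$-saturated. Define $k'$ and $\Omega\supset K$ as in Section \ref{horizontal}. Let $x\in G(U)$ be the class of the family $(\gamma)_{\gamma\in J}$.

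For each $q$, some coset $\gamma_q+q\Gamma$ meets $J$ in a member $J_q$ of the ultrafilter. Then $x-\gamma_q\in qG(U)$, so $J_q-x$ is a dense subset of $X-x$ contained in $qG(U)$. As $[q]^{-1}(X-x)$ is irreducible and finite over $X-x$, its $U$-points are dense. Thus $X-x$ is horizontal, and $(G,X)$ is $k'$-special by Theorem \ref{horizontalspecial}.

Finally, let $t_1,\ldots,t_e$ be a separating transcendence basis of $K_s$ over $k$. The monomials in the $t_i$ with all exponents less than $q$ are linearly independent over $K_s^q$, hence over its ultrapower $U^q\supset k'$. So $K$ and $k'$ are algebraically independent over $k$, and Lemma \ref{special}(iii) finishes the proof.
\end{proof}

\subsection{Characteristic $0$}\label{char0}

We use Buium's jet construction \cite{Buium} and Pillay's Gauss map \cite{Pillay}. Let $t_1,\ldots,t_e$ be a transcendence basis of $K$ over $k$. Define a $k$-derivation of $K$ by $\delta t_i=c_it_i$, where the $c_i\in k$ are linearly independent over $\mathbb Q$. Its field of constants is $k$.

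\begin{lemma}\label{jets}
There are a connected commutative algebraic group $H$, a homomorphism $\pi:H\to G$, and a dense subgroup $\Lambda\subset H$ with $\pi(\Lambda)=\Gamma$, having the following property. For every regular function $f$ on an open subset of $H$, there is a regular function $\delta f$ on that subset with $(\delta f)(\lambda)=\delta(f(\lambda))$ at the points $\lambda$ of $\Lambda$.
\end{lemma}

\begin{proof}
Let $J^nG$ be the $n$-th jet group of $G$ with respect to $\delta$. It is an extension of $G$ by a vector group, with a homomorphism $\nabla_n:G(K)\to J^nG(K)$ given in affine coordinates by $x\mapsto(x,\delta x,\ldots,\delta^nx)$. Let $H_n$ be the closure of $\nabla_n\Gamma$. Since $\Gamma$ is divisible and dense in $G$, the group $H_n$ is connected and is an extension of $G$ by a vector group $V_n$. Consider the exact sequence of $K$-vector spaces
\[
\Hom(H_n,\Ga)\to\Hom(V_n,\Ga)\to\Ext(G,\Ga).
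\]
The first term embeds in $\Hom(\Gamma,K)$, which is finite-dimensional. The last has dimension at most $\dim G$ \cite[Chapter VII]{Serre}. So $\dim H_n$ is bounded. The surjections $H_{n+1}\to H_n$ have vector groups as kernels, hence are isomorphisms for large $n$.

Take $H=H_n$ and $\Lambda=\nabla_n\Gamma$ for such an $n$. By the chain rule, $\delta(f(\nabla_n\gamma))$ is a regular function of $\nabla_{n+1}\gamma$, hence of $\nabla_n\gamma$.
\end{proof}

This property passes to every subvariety of $H^m$ in which the points of $\Lambda^m$ are dense. So $\delta$ preserves the ideal of such a subvariety and acts as a derivation on its function field. These derivations are compatible with morphisms preserving $\Lambda$-points. All of this persists over differential field extensions of $K$.

\begin{proof}[Proof of Theorem \ref{ML} in characteristic $0$]
Let $Y$ be a component of the closure of $\Lambda\cap\pi^{-1}X$ which dominates $X$. Translate $Y$ by a point of $\Lambda$, and $X$ by its image, so that $0\in Y$. Replace $H$ by $\langle Y\rangle$ and $\Lambda$ by $\Lambda\cap\langle Y\rangle$. The map $\pi$ is still onto. Put $S=\Stab(Y)$; then $\pi(S)\subset\Stab(X)$ is finite.

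For a smooth point $y$ of $Y$, let $g_r(y)$ be the image of the ideal of $Y-y$ in $M_r=\mathcal O_{H,0}/\mathfrak m^r$. This defines a morphism $g_r$ from the smooth locus of $Y$ to a Grassmannian. We have $g_r(y)=g_r(y')$ for all $r$ exactly when $Y-y=Y-y'$, that is, when $y-y'\in S$. By Noetherianity one value of $r$ suffices. For this $r$, the ratios of the Pl\"ucker coordinates of $g_r$ generate $K(Y/S)$ over $K$.

The space $M_r$ is a finite-dimensional differential module. It acquires a basis killed by $\delta$ over a Picard-Vessiot extension of $K$, whose field of constants is still $k$ \cite[Chapter 1]{PS}. By Lemma \ref{special}(iii) with $k'=k$, we may replace $K$ by the algebraic closure of this extension. For smooth $y\in Y\cap\Lambda$ the subspace $g_r(y)$ is $\delta$-stable, so in this basis its reduced echelon form has entries in $k$. By density, $\delta$ kills the ratios of the Pl\"ucker coordinates. Hence $K(Y/S)$ is generated over $K$ by constants.

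Choose $m$ so that the sum map $Y^m\to H$ is dominant. Inside $K(Y^m)$ we have
\[
K((Y/S)^m)=KF_1,\qquad K(H/S)=K(H)\cap K((Y/S)^m),
\]
where $F_1$ is the field of constants of $K((Y/S)^m)$. So $K(H/S)$ is a differential subfield of $KF_1$. By the Wronskian criterion it is linearly disjoint from $F_1$ over its own field of constants $F_0$. It is then linearly disjoint from $KF_1$ over $KF_0$, which forces $K(H/S)=KF_0$.

The elements of $F_0$ take values in $k$ on $\Lambda$. By Lemma \ref{descent}, $H/S\cong H_{0,K}$ with $H_0$ over $k$, and $\Lambda$ maps into $H_0(k)$. The surjection $H_{0,K}\to G/\pi(S)$ factors through the maximal semiabelian quotient of $H_0$, so by Fact \ref{rigid} its kernel is defined over $k$. Thus $G/\pi(S)\cong G_{0,K}$ with $G_0$ over $k$, and the image of $X$ has a dense set of $k$-points. Apply Lemma \ref{special}(i).
\end{proof}

\subsection{The reduction to abelian varieties}

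\begin{corollary}[The main theorem of \cite{BBP3}]
Whatever the characteristic and the ground field, if function field Mordell-Lang holds for abelian varieties of trace zero, then it holds for every semiabelian variety.
\end{corollary}

\begin{proof}
The conclusion is Theorem \ref{ML}.
\end{proof}

\begin{remark}
The semiabelian subvariety given by Theorem \ref{ML} is isogenous to one defined over $k$, so it lies in the algebraic socle of $G$ as defined in \cite{BBP3}. This gives an algebraic proof of the reduction to the algebraic socle, the other statement for which one is requested in \cite[Section 4.2]{BBP3}. We do not reprove the purely model-theoretic results of that paper, such as the socle theorem for arbitrary groups of finite $U$-rank.
\end{remark}

\end{document}
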